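\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,times,cite}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\eop}{\hfill$\square$\vskip.2cm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{\bf Nonperturbative equivalence of the noncommutative \\
and the classical KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a Moyal plane with $[x,t]=i\theta$, the Korteweg-de Vries (KdV) equation is nonlocal in time. A deformation equation, analogous to the Seiberg-Witten equation, relates it to the classical KdV equation on the level of formal power series in $\theta$. We prove that the flow of this deformation equation exists for all real $\theta$, on the set of all Hermitian matrix solutions with bounded derivatives. No smallness, decay, periodicity or analyticity is assumed. The flow is a homeomorphism from the classical onto the noncommutative solution space, and it commutes with translations. In the scalar case this yields a complete classification of the smooth solutions that are square-integrable or periodic in space. It also shows that the periodic ones are almost periodic in time, and that regular multi-solitons with undeformed phase shifts exist for every $\theta$.
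\end{abstract}

\section{Introduction}
The subject of this paper is the (matrix) KdV equation
\begin{equation}
 u_t=-u_{xxx}+3\,(u\ast u)_x \label{kdv}
\end{equation}
with the Moyal product $\ast$ for which $x\ast t-t\ast x=i\theta$, where $\theta$ is real. It is the simplest nontrivial reduction of the noncommutative Kadomtsev-Petviashvili (KP) hierarchy, and a standard model of a field theory with noncommutative time. It has a Lax pair and infinitely many conserved densities \cite{DMH00,Hama05}. But the nonlinear term at one time depends on $u$ at all earlier and later times. It is therefore not clear how many solutions there are, which data determine them, or in what sense the equation is integrable. This problem is stressed in \cite{Hama05}. Even for linear equations that are nonlocal in time, the Cauchy problem is in general ill-posed \cite{LV15}.
\vskip.1cm

Dimakis and M\"uller-Hoissen \cite{DMH00} found that (\ref{kdv}) is compatible with the `deformation equation'\footnote{The deformation parameter of \cite{DMH07} is our $i\theta$.}
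\begin{equation}
 u_\theta=-\frac i2\,[u,u_{xx}]_\ast \, , \label{def}
\end{equation}
which plays the role of the Seiberg-Witten equation of gauge theory \cite{SW99}. In \cite{DMH07} they derived such equations for the whole KP hierarchy from a matrix Riccati system. By means of (\ref{def}), each classical solution determines a solution of (\ref{kdv}) as a formal power series in $\theta$. Two questions remain. Does this series belong to a true solution at finite $\theta$? And does the noncommutative equation have further solutions without a classical counterpart, as noncommutative gauge theories do?
\vskip.1cm

The closest earlier results concern solitons. Paniak \cite{Pani01} obtained multi-solitons of the Moyal-deformed KP and KdV equations as series of exponentials. He asked whether the two-soliton series is well-defined at finite noncommutativity; at the special value where he summed it, the result is singular. The asymptotics of quasideterminant soliton formulae were worked out in \cite{Hama07,HO18}. We know of no earlier result on the totality of solutions of (\ref{kdv}) at any $\theta\neq0$.
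\vskip.1cm

Let $\cS_\theta$ be the set of smooth solutions of (\ref{kdv}) on $\R^2$ which take values in the Hermitian $d\times d$ matrices and are bounded together with all their derivatives. For $d=1$, the set $\cS_0$ contains the multi-solitons, the regular real finite-gap solutions, and all real solutions with smooth periodic or $H^\infty(\R)$ data. In this class we answer both questions (theorem~\ref{main}):
\begin{quote}
\emph{For every real $\theta$, the flow of (\ref{def}) is a homeomorphism from $\cS_0$ onto $\cS_\theta$ which commutes with translations in space and time.}
\end{quote}
Thus the nonlocality in time neither creates nor destroys solutions, and the noncommutative dynamics is conjugate to the classical one.
\vskip.1cm

There are two obstacles. Equation (\ref{def}) is a degenerate quasilinear Schr\"odinger equation with non-decaying data, and the obvious energy estimates lose derivatives. Moreover, the algebra changes along the flow, and so do its norm and its notion of positivity. Section~\ref{s:moyal} provides a maximum principle for this situation. In section~\ref{s:local} we use (\ref{kdv}) to trade $\pa_x^2$ for an operator of order $2/3$ in $t$. Then (\ref{def}) can be solved locally, much as Kato \cite{Kato75} treated symmetric hyperbolic systems in uniformly local spaces. Section~\ref{s:weyl} derives the $\theta$-evolution of the Weyl matrix of the Lax operator. Section~\ref{s:global} shows that the Lax operator stays almost reflectionless at high energies, which gives a global bound. The theorem and its consequences are in section~\ref{s:main}, and section~\ref{s:concl} lists what is left open.\footnote{The evolution of Weyl functions under the classical KdV flow is studied in \cite{Rybk08}, and Weyl functions are used to construct that flow for non-decaying data in \cite{Kota18,KKZ26}. These works concern a fixed commutative product. We need none of their results.}

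\section{Positivity in a family of Moyal algebras}
\label{s:moyal}
Let $\cB$ be the Fr\'echet space of smooth $d\times d$ matrix functions of $z=(x,t)$ for which all the norms $|f|_n=\max_{|\beta|\le n}\sup|\pa^\beta f|$ are finite. We use the same notation for block matrices, and set $\alpha_zf=f(\cdot+z)$. A sequence \emph{converges locally} if it is bounded in $\cB$ and converges uniformly on compact sets. Its derivatives then do the same. Every bounded sequence has a locally convergent subsequence. We let $\theta$ range over an arbitrary fixed interval $[-\Theta,\Theta]$, and all constants may depend on $\Theta$ and $d$.

The Moyal product is the oscillatory integral
\begin{equation}
 (f\ast g)(z)=\frac1{(2\pi)^2}\iint f\big(x-\tfrac\theta2\tau,\,t+\tfrac\theta2\xi\big)\,g(z+z')\,e^{-i\zeta\cdot z'}\,dz'\,d\zeta \, ,\qquad \zeta=(\xi,\tau)\, .
\end{equation}
Left multiplication by $f$ is the operator $\pi_\theta(f)$ on $L^2(\R^2)$ with Weyl symbol $f(x-\frac\theta2\tau,t+\frac\theta2\xi)$. Let $\|f\|_\theta$ be its norm and $\cA_\theta$ the resulting $C^*$-completion of $\cB$. We use the following standard facts \cite{Rief93,Zwor12}.
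\begin{itemize}
\item The product is associative, and pointwise Hermitian conjugation $\dagger$ is an involution for it. It is a smooth map $\R\times\cB\times\cB\to\cB$ and preserves local convergence. The derivatives $\pa_x,\pa_t$ are derivations, whereas
\begin{equation}
 (f\ast g)_\theta=f_\theta\ast g+f\ast g_\theta+\frac i2\,(f_x\ast g_t-f_t\ast g_x)\, . \label{leib}
\end{equation}
\item The translations act on $\cA_\theta$ by automorphisms, and $\cB$ is the space of smooth vectors of this action. By the estimates of Calder\'on-Vaillancourt and Beals, there is an $n_0$ such that
\begin{equation}
 \|f\|_\theta\le C\,|f|_{n_0}\, ,\qquad |f|_0\le C\max_{|\beta|\le n_0}\|\pa^\beta f\|_\theta\, . \label{cv}
\end{equation}
\end{itemize}
From now on we omit the star. In a formula at parameter value $\theta$, products, inverses, norms $\|\cdot\|$ and inequalities refer to $\cA_\theta$. We write $\re f=(f+f^\dagger)/2$, $\im f=(f-f^\dagger)/2i$, $\Delta=\pa_x^2+\pa_t^2$, $\pa=\pa_x-i\pa_t$ and $\bar\pa=\pa_x+i\pa_t$.

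Gaussian smoothing is known to give completely positive maps between such algebras \cite{KNW09}, and Lipschitz bounds like (\ref{lip}) go back to Bellissard \cite{Bell94}. We need a version that includes derivatives.

\begin{lemma}\label{l:cp}
Let $f\in\cB$ and $g=e^{|h|\Delta/4}f$. Then
\begin{equation}
 \|f\|_{\theta+h}\le\|f\|_\theta+\tfrac14|h|\,\|\Delta f\|_{\theta+h}\, . \label{lip}
\end{equation}
If $h>0$ and $f\ge0$ in $\cA_\theta$, then
\begin{equation}
 \begin{pmatrix} g&\sqrt{h/2}\;\bar\pa g\\ \sqrt{h/2}\;\pa g& g+\frac h2\Delta g\end{pmatrix}\ge0\qquad\mbox{over }\cA_{\theta+h}\, . \label{cp}
\end{equation}
\end{lemma}
\pf Let $h>0$. On the Fock space of an oscillator $[a,a^\dagger]=1$ put $\hat x=\sqrt{h/2}\,(a+a^\dagger)$ and $\hat t=i\sqrt{h/2}\,(a-a^\dagger)$, so that $[\hat x,\hat t\,]=-ih$. The unitaries $\pi_{\theta+h}(e^{i\zeta\cdot z})\otimes e^{i(\xi\hat x+\tau\hat t)}$ satisfy the Weyl relations with parameter $\theta$. They therefore define a representation $\pi$ of $\cA_\theta$ which turns local convergence into weak operator convergence. For $\theta\neq0$ this follows from the Stone-von Neumann theorem, and for $\theta=0$ from the spectral theorem.

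The compression of $e^{i(\xi\hat x+\tau\hat t)}$ to the two lowest oscillator states is
\[
 e^{-h|\zeta|^2/4}\begin{pmatrix}1& i\sqrt{h/2}\,(\xi+i\tau)\\ i\sqrt{h/2}\,(\xi-i\tau)&1-h|\zeta|^2/2\end{pmatrix}.
\]
Hence the compression of $\pi(f)$ is $\pi_{\theta+h}$ of the matrix in (\ref{cp}), first for Schwartz functions and then, by local approximation, for all $f\in\cB$. This proves (\ref{cp}), and also $\|g\|_{\theta+h}\le\|f\|_\theta$. The last inequality holds for $h<0$ too, as one sees by reversing the sign of $\hat t$. Since the heat semigroup is an average of translations, $\|f-g\|_{\theta+h}\le\frac14|h|\,\|\Delta f\|_{\theta+h}$, and (\ref{lip}) follows. \eop

For a smooth curve $f(\theta)$ in $\cB$, the function $\|f(\theta)\|_\theta$ is thus Lipschitz, and almost everywhere
\begin{equation}
 \Big|\frac d{d\theta}\|f\|\Big|\le\|f_\theta\|+\tfrac14\|\Delta f\|\, . \label{dnorm}
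\end{equation}

\begin{lemma}\label{l:max}
Let $X$, $Y$ and $Q=Q^\dagger$ be smooth curves $[\theta',\theta'']\to\cB$, and put
\begin{equation}
 \cL Q=\tfrac14\Delta Q+\tfrac12\big(XQX^\dagger-X\,\pa Q-(\bar\pa Q)X^\dagger\big)+YQ+QY^\dagger . \label{L}
\end{equation}
Assume that $Q(\theta')\ge0$, and that $Q_\theta-\cL Q$ is positive and invertible at every $\theta$ where $Q(\theta)\ge0$. Then $Q(\theta)\ge0$ on the whole interval.
\end{lemma}
\pf The bottom of the spectrum of $Q$ equals $K-\|K-Q\|$ for large $K$, so it is continuous in $\theta$. It is therefore enough to show that $Q(\theta)\ge0$ implies $Q(\theta+h)\ge0$ for small $h>0$. Take $f=Q(\theta)$ in (\ref{cp}). Multiply from the left by the row $(1+hY,\,-\sqrt{h/2}\,X)$ and from the right by its adjoint. The result is positive in $\cA_{\theta+h}$ and equals $Q+h\cL Q+O(h^2)$ in $\cB$. It differs from $Q(\theta+h)$ by $h(Q_\theta-\cL Q)+O(h^2)$, which is also positive in $\cA_{\theta+h}$ for small $h$, again by continuity. \eop

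\section{The local deformation flow}
\label{s:local}
By a \emph{deformation curve} we mean a smooth map $u$ from an interval into $\cB$ which satisfies (\ref{def}) and $u(\theta)\in\cS_\theta$. Let $\cE$ be the space of $f\in\cB$ such that $\sup_t\int|\pa^\beta f(x,t)|^2dx<\infty$ for all $\beta$.

We recall the Weyl calculus on $\R^2$ \cite[chapters 4 and 8]{Zwor12}. An order function is a positive function $m$ on phase space with $m(Z)\le C\langle Z-Z'\rangle^Cm(Z')$. The class $S(m)$ consists of the symbols all of whose derivatives are $O(m)$, and $\Psi(m)$ is the class of their quantizations. We have $\Psi(m)\Psi(m')\subset\Psi(mm')$, and operators in $\Psi(1)$ are bounded on $L^2$. Put $D=-i(\pa_x,\pa_t)$. Let $T\in\Psi(1)$, let $T_x=[\pa_x,T]$ and $T_t=[\pa_t,T]$, and let $a(\zeta)$ be a scalar symbol. Taylor's formula in the composition integral gives
\begin{align}
 [a(D),T]&\in\Psi(m)&&\mbox{if }\nabla a\in S(m)\, ,\label{c1}\\
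 [a(D),T]+iT_x\,a_\xi(D)+iT_t\,a_\tau(D)&\in\Psi(m)&&\mbox{if }\nabla^2a\in S(m)\, .\label{c2}
\end{align}
Each bound involves only finitely many symbol seminorms. Left and right Moyal multiplication by $f\in\cB$ belong to $\Psi(1)$. If $f=f^\dagger$, they are self-adjoint for the Hilbert-Schmidt inner product, and so is $\ad_f=[f,\cdot\,]$.

Let $H=1-\Delta+|z|^2$, with symbol $m_H=1+|\zeta|^2+|z|^2$. Then $H^{-1}\in\Psi(1/m_H)$. We use the norms
\begin{equation}
 \nn f_s^2=\sup_{z\in\R^2}\sum_{|\beta|\le s}\|H^{-1}\alpha_z\pa^\beta f\|_{L^2}^2\, ,\qquad\mbox{which satisfy}\quad C_s^{-1}|f|_{s-4}\le\nn f_s\le C_s|f|_s\, . \label{norms}
\end{equation}
The upper bound holds because $H^{-1}\langle z\rangle^2$ is bounded and $\langle z\rangle^{-2}\in L^2$. The lower bound follows from the Sobolev embedding, since $\langle D\rangle^{-2}\chi H$ is bounded for $\chi\in C_c^\infty$. Operators in $\Psi(1)$ are bounded for these norms, because $H^{-1}\Psi(1)H\subset\Psi(1)$.

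\begin{lemma}\label{l:en}
Let $w$ be a $C^1$ curve in $\cB$ with $w_\theta=Tw+f$, where $T$ stays bounded in $\Psi(\langle\zeta\rangle)$ and $T+T^*$ stays bounded in $\Psi(1)$. Then for all $z$
\[
 \big|\pa_\theta\|H^{-1}\alpha_zw\|_{L^2}^2\big|\le C_T\nn w_0^2+2\,\nn f_0\nn w_0\, ,
\]
where $C_T$ is a finite sum of seminorms of $T$ and $T+T^*$.
\end{lemma}
\pf We may take $z=0$. The function $v=H^{-1}w$ and its first derivatives are in $L^2$, and $H^{-1}Tw=Tv+H^{-1}[T,H]v$. Since $m_H$ is quadratic, the symbol of $[T,H]$ is exactly a Poisson bracket. It lies in $S(\langle\zeta\rangle m_H^{1/2})\subset S(m_H)$, so $H^{-1}[T,H]$ is bounded. Finally, $2\re\langle v,Tv\rangle=\langle v,(T+T^*)v\rangle$. \eop

Next we modify (\ref{def}) by a term that vanishes on solutions of (\ref{kdv}). Let $\sigma(\tau)$ be the real root of $\sigma^3+\sigma=\tau$, and set
\begin{equation}
 q=1+\sigma^2,\qquad E=\xi^2+\xi\sigma+q\, ,\qquad b=-i\,\frac{\xi+\sigma}E\, ,\qquad p=i\xi b=1-\frac qE\, .
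\end{equation}
All derivatives of $\sigma$ of positive order are $O(1/q)$, and $E\ge1+(\xi^2+\sigma^2)/2$. Hence $b,p,\nabla q\in S(1)$ and $q\in S(\langle\tau\rangle)$. From $\tau-\xi^3=(\sigma-\xi)E+\xi$ we obtain
\begin{equation}
 \pa_x^2-(\pa_t+\pa_x^3)\,b(D)=1-q(D)-p(D)\, ,\qquad \pa_x-\pa_x^2\,b(D)=i\,r(D)\, ,\qquad r=\frac{q\,\xi}E\, . \label{symb}
\end{equation}
Let $k=u_t+u_{xxx}-3(u^2)_x$. The modified equation is $u_\theta=-\frac i2[u,u_{xx}-b(D)k]$. By (\ref{symb}) it reads
\begin{equation}
 u_\theta=\mathcal F_\theta(u):=\frac i2\,\big[u,\;q(D)u+p(D)(u-3u^2)\big]\, . \label{mod}
\end{equation}
Since $q$ and $p$ are real and even, $\mathcal F_\theta$ preserves Hermiticity.

\begin{lemma}\label{l:con}
If a smooth Hermitian curve in $\cB$ solves (\ref{mod}) and has $k=0$ at one value of $\theta$, then it is a deformation curve.
\end{lemma}
\pf For any smooth curve put $e=u_\theta+\frac i2[u,u_{xx}]$. Using (\ref{leib}) and $[u,(u^2)_{xx}]+2[u_x,(u^2)_x]=[u^2,u_{xx}]$, we find
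\[
 k_\theta+\frac i2\big([u,k_x]+2[u_x,k]\big)_x=e_t+e_{xxx}-3(ue+eu)_x\, .
\]
Here $e=\frac i2[u,b(D)k]$. Since $b(D)$ and $\pa_xb(D)$ are in $\Psi(1)$, (\ref{symb}) turns this into
\begin{equation}
 k_\theta=\frac i2\,\ad_u\,q(D)k+\frac32\,\ad_{u_x}r(D)k+Zk\, ,\qquad Z\in\Psi(1)\, . \label{keq}
\end{equation}
The second term is unbounded and not skew. We remove it with the weight
\[
 \omega=\exp\Big(-3\int_0^\xi\frac{\xi'\,d\xi'}{\xi'^2+\xi'\sigma+q}\Big).
\]
This is an order function comparable to $(q/E)^{3/2}$, and $\omega^{\pm1}\in S(\omega^{\pm1})$. Indeed, the derivatives of $\log\omega$ of order $j\ge1$ with respect to $(\xi,\sigma)$ are $O(q^{-j/2})$. The same bound shows that $\nabla\omega\in S(\omega q^{-1/2})$ and $\omega_\tau,\nabla^2\omega\in S(\omega/q)$. We also have $q\,\omega_\xi/\omega=-3r$ and $r\in S(q^{1/2})$. By (\ref{c1}) and (\ref{c2}), modulo $\Psi(1)$,
\begin{align*}
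 \omega(D)\,\tfrac i2\ad_u\,q(D)\,\omega(D)^{-1}&\equiv\tfrac i2\ad_u\,q(D)-\tfrac32\ad_{u_x}r(D)\, ,\\
 \omega(D)\,\ad_{u_x}r(D)\,\omega(D)^{-1}&\equiv\ad_{u_x}r(D)\, .
\end{align*}
So $w=\omega(D)k\in\cB$ satisfies $w_\theta=Tw$ with $T\equiv\frac i2\ad_u\,q(D)$. By (\ref{c1}), $T+T^*\equiv\frac i2[\ad_u,q(D)]\in\Psi(1)$. Lemma~\ref{l:en} and Gronwall's inequality give $w=0$, hence $k=0$. \eop

\begin{proposition}\label{p:loc}
There is an $n_1\ge n_0+3$ with the following property. Through each $u^0\in\cS_{\theta_0}$ passes a unique deformation curve. It exists for $|\theta-\theta_0|\le h$, where $h>0$ depends only on a bound for $|u^0|_{n_1}$. On this interval each $\nn{u(\theta)}_s$, $s\ge n_1$, is bounded in terms of $\nn{u^0}_s$. If $u^0\in\cE$, then $u(\theta)\in\cE$.
\end{proposition}
\pf Choose a real even $j\in C_c^\infty(\R^2)$ with $j(0)=1$, and put $j_\epsilon=j(\epsilon D)$. These operators are bounded in $\Psi(1)$ for $0<\epsilon\le1$. The equation $u_\theta=j_\epsilon\mathcal F_\theta(j_\epsilon u)$ is an ordinary differential equation in the Banach space of bounded continuous Hermitian functions. Its solution with $u(\theta_0)=u^0$ lies in $\cB$ and exists as long as $|u|_0$ stays bounded.

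Apply $\pa^\beta$ with $|\beta|\le s$, and write $v=j_\epsilon u$. The term in which all derivatives fall on $q(D)v$ is $T\pa^\beta u$, where $T=\frac i2j_\epsilon\ad_v\,q(D)j_\epsilon$. By (\ref{c1}), lemma~\ref{l:en} applies to $T$ uniformly in $\epsilon$. Since $q(D)$ costs at most one derivative, every other term has two or three factors which carry at most $s$ derivatives each and at most $s+1$ in total. We estimate a factor with the most derivatives in $\nn{\cdot}_0$, and regard the rest as an operator in $\Psi(1)$ acting on it. The required seminorms of this operator involve at most $s/2+C$ derivatives of $u$, with $C$ independent of $s$. So there is an $n_1$ such that, for $s\ge n_1$,
\begin{equation}
 \nn{u(\theta)}_s^2\le\nn{u^0}_s^2+C_s\Big|\int_{\theta_0}^\theta(1+|u|_{s-5})^2\,\nn u_s^2\,d\theta'\Big| \, . \label{tame}
\end{equation}
Recall that $|u|_{s-5}\le C_s\nn u_{s-1}$. The case $s=n_1$ gives $h$, and induction on $s$ then bounds all higher norms on the same interval, uniformly in $\epsilon$. By the Arzel\`a-Ascoli theorem, a subsequence converges locally to a solution of the integrated form of (\ref{mod}). The limit obeys the same bounds, so it is Lipschitz and therefore smooth as a curve in $\cB$. By lemma~\ref{l:con} it is a deformation curve.

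Every deformation curve solves (\ref{mod}). The difference $w$ of two of them satisfies $w_\theta=\frac i2\ad_u\,q(D)w+Zw$ with $Z\in\Psi(1)$. Lemma~\ref{l:en} now gives uniqueness.

Finally, replace $H$ by $1-\Delta+t^2$. The corresponding norms $\nn\cdot_s$ are all finite precisely on $\cE$, by the argument given for (\ref{norms}). The regularized equation is an ordinary differential equation for these norms as well. Lemma~\ref{l:en} (for curves in $\cE$) and (\ref{tame}) hold with the same proofs. As $|u|_{s-5}$ is already bounded, these norms stay finite. \eop

\section{From the linear system to the Weyl matrix}
\label{s:weyl}
Let $u$ be a deformation curve on a compact interval $I$. For $\lambda\in\mathbb C$ we introduce
\begin{gather*}
 A=\begin{pmatrix}0&1\\u-\lambda&0\end{pmatrix},\qquad
 B=\begin{pmatrix}-u_x&2u+4\lambda\\(2u+4\lambda)(u-\lambda)-u_{xx}&u_x\end{pmatrix},\\
 \Gamma=\frac i2\begin{pmatrix}2\lambda u-u^2&u_x\\(\lambda-u)u_x&2\lambda u-u^2+u_{xx}\end{pmatrix},\qquad
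 J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{gather*}
together with the operations $X^\#(\lambda)=X(\bar\lambda)^\dagger$ and
\[
 \nabla_xX=X_x-[A,X]\, ,\qquad\nabla_tX=X_t-[B,X]\, ,\qquad \cD X=X_\theta+\tfrac i2(X_xB-X_tA)\, .
\]
Multiplying out and using (\ref{kdv}) and (\ref{def}), one finds
\begin{gather}
 \nabla_tA=B_x\, ,\qquad\cD A=\Gamma_x+[\Gamma,A]\, ,\label{zc}\\
 AJ=-JA^\#,\qquad BJ=-JB^\#,\qquad\big(\Gamma-\tfrac i2[A,B]\big)J=-J\Gamma^\# .\label{sym}
\end{gather}
The relations (\ref{zc}) are compatibility conditions of the linear system $\Phi_x=A\Phi$, $\Phi_t=B\Phi$, $\Phi_\theta=\Gamma\Phi$.

For fixed $\theta$, consider the equation $\psi''=(V(y)-\lambda)\psi$ on the line, with the bounded self-adjoint operator potential $V(y)=\pi_\theta(\alpha_{(y,0)}u)$. We suppress $\pi_\theta$. Weyl-Titchmarsh theory \cite[section 3]{GWZ13} says the following. For nonreal $\lambda$ there are unique operator solutions $\psi_\pm$ with $\psi_\pm(0)=1$ which, applied to any vector, are square-integrable on $\R_\pm$. The operators $m_\pm=\psi_\pm'(0)$ are bounded and holomorphic in $\lambda$, and
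\begin{equation}
 m_\pm^\#=m_\pm\, ,\qquad\pm\im m_\pm=\im\lambda\int_{\R_\pm}\psi_\pm^\dagger\psi_\pm\,dy\, . \label{green}
\end{equation}
For $\im\lambda>0$, the operators $\pm\im m_\pm$ are therefore positive and invertible. Put
\begin{equation}
 G=(m_--m_+)^{-1},\quad W=\begin{pmatrix}1&1\\m_+&m_-\end{pmatrix},\quad\Pi=W\begin{pmatrix}1&0\\0&0\end{pmatrix}W^{-1},\quad M=\big(\Pi-\tfrac12\big)J\, . \label{Mdef}
\end{equation}
Explicitly, the \emph{Weyl matrix} $M$ is
\begin{equation}
 M=\frac12\binom1{m_+}G\,(1,\,m_-)+\frac12\binom1{m_-}G\,(1,\,m_+)\, , \label{Mexp}
\end{equation}
so its upper left entry is $G$. For a vector $v\ne0$, the vectors $(M\pm\frac12J)v$ have the form $(a_\pm,m_\pm a_\pm)^T$. Evaluating the quadratic form of $J$ on both and subtracting gives
\[
 \im\langle v,Mv\rangle=\langle a_+,(\im m_+)a_+\rangle-\langle a_-,(\im m_-)a_-\rangle>0\, .
\]
From $\Pi^2=\Pi$ we get $M^{-1}=4JMJ$, so $\|M^{-1}\|=4\|M\|$. Together with $\im M\ge0$ this implies
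\begin{equation}
 \im M\ge\frac1{4\|M\|}-\|\re M\|\, . \label{low}
\end{equation}

\begin{proposition}\label{p:weyl}
Let $\kappa_0^2=1+2\sup_I\|u\|$. For $\im\lambda>0$, $M$ is a smooth curve in $\cB$, and
\begin{gather}
 M_x=AM+MA^\#,\qquad M_t=BM+MB^\#,\label{Mxt}\\
 M_\theta=\Gamma M+M\Gamma^\#+\tfrac i2\,(AMB^\#-BMA^\#)\, ,\label{Mth}\\
 \|M\|\le C\,(\kappa_0^2+|\lambda|)^2/\im\lambda\, .\label{Mb}
\end{gather}
Moreover, $M$ extends holomorphically across $(-\infty,-\kappa_0^2)$. There $M=M^\dagger$, and $G$ is positive and invertible.
\end{proposition}
\pf First let $\lambda=-\kappa^2$ with $\re\kappa>\kappa_0$. We solve the Riccati equation $m_x+m^2=u-\lambda$ by $m_\pm=\mp\kappa+\nu_\pm$, where
\[
 \nu_\pm=(\pa_x\mp2\kappa)^{-1}(u-\nu_\pm^2)\, .
\]
The inverse is an integral of translations and has norm at most $1/(2\re\kappa)$. Iteration gives a series whose part of degree $n$ in $u$ has at most $4^{n-1}$ terms, each of norm at most $(2\re\kappa)^{1-2n}\|u\|^n$. It converges geometrically, and $\|\nu_\pm\|\le\frac12\re\kappa$. By (\ref{leib}), a fixed derivative in $x,t,\theta$ costs only a polynomial factor in $n$. So (\ref{cv}) shows that $m_\pm$ are smooth curves in $\cB$. The same holds for $G$, by its Neumann series. The solutions of $\psi'=(\alpha_{(y,0)}m_\pm)\psi$ decay exponentially as $y\to\pm\infty$, so these $m_\pm$ are the Weyl operators. For real $\kappa$ they are Hermitian, which proves the last assertion.

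The Riccati equations say that $W_x=AW-W\,\mathrm{diag}(m_+,m_-)$, and hence $\nabla_x\Pi=0$. We claim that, for $Z\in\cB$,
\begin{equation}
 Z=Z\Pi+\Pi Z\, ,\quad\nabla_xZ=0\qquad\Longrightarrow\qquad Z=0\, . \label{van}
\end{equation}
Indeed, $W^{-1}ZW$ is then off-diagonal, and its entries satisfy $f_x=m_\pm f-fm_\mp$. This means $f=(\pa_x\pm2\kappa)^{-1}(\nu_\pm f-f\nu_\mp)$, so $\|f\|\le\frac12\|f\|$.

By (\ref{zc}), $\nabla_x$ and $\nabla_t$ are commuting derivations. Thus (\ref{van}) applies to $Z=\nabla_t\Pi$, and $\nabla_t\Pi=0$. Next, (\ref{leib}) implies
\begin{equation}
 \cD(XY)=(\cD X)Y+X\,\cD Y+\tfrac i2\,(X_x\nabla_tY-X_t\nabla_xY)\, . \label{Dprod}
\end{equation}
So $Z=\cD\Pi-[\Gamma,\Pi]$ satisfies the first condition in (\ref{van}). By (\ref{Dprod}) and $\nabla_tA=B_x$,
\[
 (\cD\Pi)_x=\cD[A,\Pi]+\tfrac i2(\Pi_xB_x-\Pi_tA_x)=[\cD A,\Pi]+[A,\cD\Pi]\, .
\]
The second relation in (\ref{zc}) and the Jacobi identity now give $\nabla_xZ=0$. Hence $\cD\Pi=[\Gamma,\Pi]$. By (\ref{sym}), the three equations for $\Pi$ become (\ref{Mxt}) and (\ref{Mth}).

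It remains to pass to the whole upper half-plane. A scalar holomorphic function with positive imaginary part obeys the Schwarz-Pick inequality
\begin{equation}
 |f'(\lambda)|\le|f(\lambda)|/\im\lambda\, . \label{pick}
\end{equation}
Applied to $\langle v,Mv\rangle$, starting from $\|M(3i\kappa_0^2)\|\le C\kappa_0$, this gives (\ref{Mb}). By the identity theorem, $M$ has entries in $\cA_\theta$ and satisfies the integrated form of (\ref{Mxt}) for all $\im\lambda>0$. So it is a smooth vector for the translations, and each of its seminorms in $\cB$ is bounded by a multiple of $\|M\|$. These bounds are uniform in $\theta$ and locally uniform in $\lambda$. By Vitali's theorem $M$ is continuous in $\theta$. The integrated form of (\ref{Mth}) then extends as well, and implies smoothness. \eop

We also need the WKB expansion very close to the real axis. Define Hermitian differential polynomials by $w_1=u$ and $w_{j+1}=-\pa_xw_j-\sum_{l=1}^{j-1}w_lw_{j-l}$.

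\begin{lemma}\label{l:wkb}
Fix $\theta$ and $n$, and let $\tilde m(\eta)=\eta+\sum_{j=1}^{2n+1}w_j(2\eta)^{-j}$. There is a constant $C_n$, depending on finitely many seminorms of $u(\theta)$, such that
\[
 \|m_\pm(\lambda)-\tilde m(\pm i\sqrt\lambda)\|\le C_n|\lambda|^{-n}/\im\lambda
\]
whenever $\re\lambda\ge0$, $|\lambda|\ge C_n$ and $\im\lambda\ge C_n|\lambda|^{-n}$.
\end{lemma}
\pf We treat $m_+$; the other case is symmetric. Write $\tilde m=\tilde m(i\sqrt\lambda)$. Then $\tilde m_x+\tilde m^2=u-\lambda+R$ with $\|R\|=O(|\lambda|^{-n-1/2})$. Under our assumptions, $\im\tilde m\ge0$ and $\|R\|\le\frac12\im\lambda$. Let $\tilde\psi'=(\alpha_{(y,0)}\tilde m)\tilde\psi$ with $\tilde\psi(0)=1$. Then $\im(\tilde\psi^\dagger\tilde\psi')\ge0$, and its derivative is at most $-\frac12(\im\lambda)\,\tilde\psi^\dagger\tilde\psi$. Hence $\int_0^\infty\tilde\psi^\dagger\tilde\psi\,dy\le2\|\tilde m\|/\im\lambda$. Integrating the derivative of the Wronskian of $\psi_+^\#$ and $\tilde\psi$ gives
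\[
 m_+-\tilde m=\int_0^\infty\psi_+^\#\,(\alpha_{(y,0)}R)\,\tilde\psi\,dy
\]
in the weak sense. By (\ref{green}) and the Cauchy-Schwarz inequality,
\[
 \|m_+-\tilde m\|\le\|R\|\,\big(2\|m_+\|\,\|\tilde m\|\big)^{1/2}/\im\lambda\, .
\]
This first implies $\|m_+\|\le2\|\tilde m\|$, and then the assertion. \eop

\section{Beyond small deformations}
\label{s:global}
Let $u$ be a deformation curve on $I=[\theta_0,\theta_1]$ with $u(\theta_0)=u^0$, and put
\[
 N=1+\sup_I|u|_{n_1}\, .
\]
Our aim is to bound $N$. In this section, constants $C$ may depend on finitely many seminorms of $u^0$, but \emph{not} on $N$ or $\theta_1$. We first show that the spectrum stays bounded below. Put $\Lambda_0=1+2\|u^0\|_{\theta_0}$.

\begin{lemma}\label{l:neg}
For every $\theta\in I$, $G$ extends holomorphically across $(-\infty,-\Lambda_0)$ and is positive and invertible there.
\end{lemma}
\pf Let $\lambda=s+i\varepsilon$ with $s$ in a compact part of this interval. In this proof the implied constants may depend on $N$, but not on $\varepsilon$. The series in proposition~\ref{p:weyl}, taken at $\theta_0$ alone, shows that $\|M\|=O(1)$ and $\|\im M\|=O(\varepsilon)$ at $\theta_0$. By (\ref{Mxt}) and (\ref{Mth}),
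\[
 \|M_\theta\|+\|\Delta M\|=O(\|M\|)\, ,\qquad\|\im M_\theta\|+\|\Delta\im M\|=O(\|\im M\|+\varepsilon\|M\|)\, .
\]
By (\ref{dnorm}) and Gronwall's inequality, both bounds persist on $I$. So $G$ extends by Schwarz reflection and is Hermitian on the interval. It is nondecreasing there, since $\im G\ge0$ in the upper half-plane. Far to the left it is positive and invertible, hence it is so throughout. \eop

The Lax operator is called reflectionless at the energy $s$ if $\re M(s+i0)=0$. The next result says that this is nearly true above an energy which is only a \emph{small} power of $N$.

\begin{proposition}\label{p:refl}
There is an integer $c\ge1$, depending only on $\Theta$ and $d$, with the following property. For all $\delta>0$ and $\ell\ge40$ there is a constant $C$ such that, if $\mu\ge CN^\delta$ and $\varepsilon=\lceil N\mu\rceil^{-c\ell}$, then
\begin{equation}
 \pm\re M(s+i\varepsilon)\le\varepsilon^{1/4}\,\im M(s+i\varepsilon)\qquad\mbox{for all }s\in[\mu,4\mu],\ \theta\in I\, . \label{refl}
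\end{equation}
\end{proposition}
\pf \emph{Step 1: polynomial bounds.} For real $s$, let $\cL_s$ be the operator (\ref{L}) with
\[
 X=A+iB\, ,\qquad Y=\Gamma-\tfrac14(A_x+A^2+B_t+B^2)+\tfrac12X(A-iB)\, ,
\]
where $A,B,\Gamma$ are taken at $\lambda=s$. It commutes with $\dagger$. If $Q_x=AQ+QA^\dagger$ and $Q_t=BQ+QB^\dagger$, then substitution gives
\begin{align*}
 \cL_sQ&=\Gamma Q+Q\Gamma^\dagger+\tfrac12(AQA^\dagger+BQB^\dagger-XQX^\dagger)\\
 &=\Gamma Q+Q\Gamma^\dagger+\tfrac i2(AQB^\dagger-BQA^\dagger)\, .
\end{align*}
This has the form of the right side of (\ref{Mth}). For $M=M(s+i\varepsilon)$ the same computation holds up to errors in the coefficients, which are bounded by $\varepsilon$ times a polynomial in $N$ and $|s|$. So we can fix $c$ such that, for $\mu\ge2$, the integer $P=\lceil N\mu\rceil^c$ exceeds $100+2\Theta$, and
\begin{equation}
 \|M_\theta\|+\|\Delta M\|\le P\|M\|\, ,\qquad\|M_\theta-\cL_sM\|\le\varepsilon P\|M\|\, ,\qquad\|M\|\le P/\varepsilon \label{poly}
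\end{equation}
for all $|s|\le5\mu$, $0<\varepsilon\le2$ and $\theta\in I$. From now on $\varepsilon=P^{-\ell}$. Let
\[
 \rho(\theta)=\varepsilon^{1/2}+(\theta-\theta_0)\,\varepsilon^{1/3}\le\varepsilon^{1/4}\, ,\qquad Q_\pm=\rho\im M\pm\re M\, .
\]
It suffices to prove $Q_\pm\ge0$.

\emph{Step 2: the initial value.} Choose $n>2c\ell(1+1/\delta)$, and let $C_n$ be the constant of lemma~\ref{l:wkb} for $u^0$. If $\mu\ge CN^\delta$ with $C$ large, then $\mu-1\ge C_n$ and $C_n(\mu-1)^{-n}\le\varepsilon^2$. For $s\in[\mu-1,4\mu+1]$ we therefore have, at $\theta_0$,
\[
 m_\pm(s+i\varepsilon)=\tilde m(\pm i\sqrt s)+O(\varepsilon)\, .
\]
The two main terms are adjoint to each other and equal $\pm i\sqrt s+O(1)$. Inserted in (\ref{Mexp}), they give an anti-Hermitian matrix. Hence $\|\re M\|\le C\varepsilon$ and $\|M\|\le C\sqrt\mu$. Since $\varepsilon\le\mu^{-40}$, (\ref{low}) shows that $Q_\pm\ge0$ at $\theta_0$, provided $\mu\ge C$.

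\emph{Step 3: a small angle controls the norm.} Let $f$ be scalar and holomorphic, with $\im f>0$ in the upper half-plane. Let $r\ge\varepsilon$, and suppose that $|\arg f(s'+i\varepsilon)-\pi/2|\le\rho$ for $|s'-s|\le r$. We claim that
\begin{equation}
 |f(s+i\varepsilon)|\le4\,(r/\varepsilon)^\rho\,|f(s+i\varepsilon+ir)|\, . \label{zyg}
\end{equation}
The bounded harmonic function $\arg f(\cdot+i\varepsilon)-\pi/2$ is the convolution of its boundary values with the Poisson kernel $\mathcal P_y$. By the Cauchy-Riemann equations,
\[
 \big|\pa_y\log|f(s+i\varepsilon+iy)|\big|\le\rho\int|\mathcal P_y'|+\frac\pi2\int_{|s'|>r}|\mathcal P_y'|\le\frac\rho y+\frac y{r^2}\, .
\]
Integrate this over $\varepsilon\le y\le r$, and use (\ref{pick}) for $0\le y\le\varepsilon$. This gives (\ref{zyg}).

\emph{Step 4: propagation.} Divide $I$ into $P^2$ equal parts with endpoints $\theta^{(j)}$. Each has length at most $1/P$. Put $r=P^{-2}$ and $K_j=[\mu-1+jr,\,4\mu+1-jr]$. Suppose that $Q_\pm\ge0$ at $\theta^{(j)}$ for all $s\in K_j$; for $j=0$ this is step 2.

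Let $s\in K_{j+1}$. Apply (\ref{zyg}) to $\langle v,Mv\rangle$ for unit vectors $v$. Since $\varepsilon^{-\rho}\le2$, the last bound in (\ref{poly}) gives $\|M(s+i\varepsilon)\|\le16P^3$ at $\theta^{(j)}$. By (\ref{dnorm}) and the first bound in (\ref{poly}),
\[
 \|M(s+i\varepsilon)\|\le16\,e\,P^3\le P^4\qquad\mbox{on }[\theta^{(j)},\theta^{(j+1)}]\, .
\]
At a point of this interval where both $Q_\pm\ge0$, we have $\|\re M\|\le\varepsilon^{1/4}P^4\le P^{-6}$. So $\im M\ge P^{-5}$ by (\ref{low}). The second bound in (\ref{poly}) then yields
\[
 \pa_\theta Q_\pm-\cL_sQ_\pm\ge\varepsilon^{1/3}P^{-5}-2\varepsilon P^5>0\, .
\]
Lemma~\ref{l:max}, applied to $\mathrm{diag}(Q_+,Q_-)$, shows that $Q_\pm\ge0$ on $[\theta^{(j)},\theta^{(j+1)}]$. This completes the induction. All the $K_j$ contain $[\mu,4\mu]$, so (\ref{refl}) follows. \eop

To return from $M$ to $u$ we use trace formulae for $\log G$, a method familiar from \cite{Crai89,GS96} and, for matrix potentials, from \cite{CGHL00}.

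\begin{proposition}\label{p:bound}
$N\le C$.
\end{proposition}
\pf Fix an integer $n$ with $2n\ge2+3(n_0+n_1)$. Apply proposition~\ref{p:refl} with $\delta=1/(2n)$ and $\ell=40+4n$. Let $\Lambda=CN^\delta$ be its threshold, enlarged so that $\Lambda\ge\Lambda_0$. Fix $\theta\in I$. In the upper half-plane, with $\kappa=\sqrt{-\lambda}$ and principal branches, put
\[
 F(\lambda)=\log G(\lambda)+\log(2\kappa)\, .
\]
If the numerical range of $G$ lies in a sector $\varphi_1\le\arg\le\varphi_2$ of the upper half-plane, then $\varphi_1\le\im\log G\le\varphi_2$. To see this, apply the formula $\log T=\int_0^\infty((1+y)^{-1}-(T+y)^{-1})\,dy$ to $e^{-i\varphi_1}G$ and to $e^{i\varphi_2}G^\dagger$, which have nonnegative imaginary parts. Thus $\|\im F\|\le\pi$ everywhere, and $\|\im F\|\le2\varepsilon^{1/4}$ at the points occurring in (\ref{refl}).

Let $f=\langle v,Fv\rangle$ for a unit vector $v$. Then $\im f$ is the Poisson integral of a function $g$ with $|g|\le\pi$. By lemma~\ref{l:neg}, $g$ vanishes on $(-\infty,-\Lambda)$. For $\phi\in C_c^1(1,4)$ we have $\|\phi(\cdot-s)-\phi\|_{L^1}\le C|s|^{1/2}\|\phi\|_{C^1}$. So convolution with $\mathcal P_y$ changes $\phi$ by at most $Cy^{1/2}\|\phi\|_{C^1}$ in $L^1$. Comparing $g(s)$ with $\im f(s+i\varepsilon)$, we obtain for every $\mu\ge\Lambda$
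\begin{equation}
 \Big|\int\phi(s/\mu)\,g(s)\,ds\Big|\le C\mu\,\varepsilon^{1/4}\|\phi\|_{C^1}\le C\mu^{-n-1}\|\phi\|_{C^1}\, . \label{dyad}
\end{equation}
Take a partition of unity $(\chi_l)_{l\ge0}$ on $\R$ with $\chi_0$ supported in $s\le4\Lambda$, and $\chi_l(s)=\chi(2^{1-l}s/\Lambda)$ for $l\ge1$, where $\chi\in C_c^\infty(1,4)$. By (\ref{dyad}), the Nevanlinna representation of $f$ can be written as
\[
 f(\lambda)=f_0+\frac1\pi\sum_l\int\frac{\chi_l(s)\,g(s)}{s-\lambda}\,ds
\]
with a constant $f_0$. Insert $(s-\lambda)^{-1}=-\sum_{j=1}^ns^{j-1}\lambda^{-j}+s^n\lambda^{-n}(s-\lambda)^{-1}$. Use $|g|\le\pi$ for $l=0$ and (\ref{dyad}) for $l\ge1$. As $\lambda\to i\infty$ along the imaginary axis, we get
\begin{equation}
 f(\lambda)=f_0+\sum_{j=1}^nf_j\lambda^{-j}+O(|\lambda|^{-n-1})\, ,\qquad|f_j|\le C\Lambda^j\quad(1\le j\le n)\, . \label{mom}
\end{equation}
On the other hand, lemma~\ref{l:wkb} at the present value of $\theta$ gives the asymptotic expansion in norm
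\[
 e^{-F}=\frac{m_--m_+}{2\kappa}\sim1+2\sum_{j\ge1}w_{2j-1}(-4\lambda)^{-j}\, .
\]
Its remainders may depend on $u(\theta)$, but we only compare coefficients. So $f_0=0$, and since (\ref{mom}) holds for all unit vectors, the coefficient of $\lambda^{-j}$ in $F$ has norm at most $C\Lambda^j$. Exponentiating, we find $\|w_{2j-1}\|\le C\Lambda^j$ for $j\le n$.

Give $\pa_x^lu$ the weight $l+2$. Then $w_{2j-1}-\pa_x^{2j-2}u$ is homogeneous of weight $2j$ and involves only derivatives of order at most $2j-4$. Induction on $j$, with Landau's inequality $\|w_x\|^2\le4\|w\|\,\|w_{xx}\|$ for the odd orders, yields
\[
 \|\pa_x^lu\|\le C\Lambda^{1+l/2}\qquad(0\le l\le2n-2)\, .
\]
By (\ref{kdv}), each $\pa^\beta u$ with $|\beta|\le n_0+n_1$ is a polynomial of weight at most $2n$ in these derivatives. Now (\ref{cv}) gives $|u(\theta)|_{n_1}\le C\Lambda^n\le CN^{1/2}$. Since $\theta\in I$ was arbitrary, $N\le1+CN^{1/2}$. \eop

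\section{Via the deformation flow to all bounded solutions}
\label{s:main}

\begin{theorem}\label{main}
Let $d\ge1$, $\theta_0\in\R$ and $u^0\in\cS_{\theta_0}$. There is exactly one smooth curve $u:\R\to\cB$ with $u(\theta_0)=u^0$ which solves (\ref{def}) and satisfies $u(\theta)\in\cS_\theta$ for all $\theta$. The maps
\[
 \Sigma_{\theta,\theta_0}:\cS_{\theta_0}\to\cS_\theta\, ,\qquad u^0\mapsto u(\theta)\, ,
\]
are homeomorphisms for the topology of $\cB$. They commute with translations in $x$ and $t$, and $\Sigma_{\theta,\theta'}\Sigma_{\theta',\theta_0}=\Sigma_{\theta,\theta_0}$. They map bounded sets to bounded sets, are uniformly continuous on bounded sets, and preserve local convergence.
\end{theorem}
\pf Fix $\Theta>|\theta_0|$. By proposition~\ref{p:bound}, $|u|_{n_1}$ has a uniform bound on every interval $[\theta_0,\theta_1]\subset[-\Theta,\Theta]$ on which the curve exists. So proposition~\ref{p:loc} continues the curve up to $\Theta$ in finitely many steps, and bounds each of its seminorms by finitely many seminorms of $u^0$. Transposition reverses the order of factors and the sign of $\theta$ in the Moyal product. Hence $u(-\theta)^T$ is a deformation curve whenever $u(\theta)$ is, and we can also continue down to $-\Theta$. This proves global existence and boundedness. Uniqueness implies the composition law, hence bijectivity, and also the commutation with translations.

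Let $u^0_k\to u^0$ locally. On compact $\theta$-intervals the corresponding curves and their $\theta$-derivatives are bounded in $\cB$. Every local limit of a subsequence is a deformation curve through $u^0$. By uniqueness, $\Sigma u_k^0\to\Sigma u^0$ locally, where $\Sigma=\Sigma_{\theta,\theta_0}$.

Finally, let $u_k,v_k$ be bounded sequences in $\cS_{\theta_0}$ with $|u_k-v_k|_0\to0$. Suppose that $\pa^\beta(\Sigma u_k-\Sigma v_k)(z_k)$ stays away from zero for some $\beta$ and some points $z_k$. Along a subsequence, $\alpha_{z_k}u_k$ and $\alpha_{z_k}v_k$ converge locally to one and the same element of $\cS_{\theta_0}$. Their images then have a common local limit, which is a contradiction. So $\Sigma$ is uniformly continuous on bounded sets, and so is its inverse $\Sigma_{\theta_0,\theta}$. Convergent sequences are bounded, hence $\Sigma$ is a homeomorphism. \eop

\noindent\textbf{Remark.} The Taylor coefficients of $\Sigma_{\theta,0}u^0$ at $\theta=0$ are determined by (\ref{def}). The formal series of \cite{DMH00} is therefore an asymptotic expansion of this true solution, uniformly on $\R^2$ and with all derivatives. \eop

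From now on $d=1$. For a real $v$ in $H^\infty(\R)$ or in $C^\infty(\R/L\mathbb Z)$, the classical KdV equation has a unique global solution $u_v$ in the same class with $u_v(\cdot,0)=v$. All its Sobolev norms are bounded uniformly in time \cite{BS75}, so $u_v\in\cS_0$. In the periodic case $u_v$ is almost periodic in $t$, uniformly in $x$ \cite{MT76}.

\begin{corollary}
For every real $\theta$, the map $v\mapsto\Sigma_{\theta,0}u_v$ is a bijection
\begin{itemize}
\item from the real functions in $H^\infty(\R)$ onto $\cS_\theta\cap\cE$, and
\item from the real functions in $C^\infty(\R/L\mathbb Z)$ onto the solutions in $\cS_\theta$ of period $L$ in $x$.
\end{itemize}
It carries the classical KdV flow to translation in $t$. Every solution in $\cS_\theta$ which is periodic in $x$ is almost periodic in $t$.
\end{corollary}
\pf The flow preserves $\cE$ in both directions, by proposition~\ref{p:loc}. It preserves periodicity because it commutes with translations. By Bochner's criterion, almost periodicity means that the set of time translates is totally bounded in the supremum norm. This property is preserved, by the uniform continuity just proved. \eop

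In particular, every classical integral of motion, evaluated on $v$, is an exact conserved quantity of the noncommutative equation.

\begin{corollary}
Let $u^0$ be a regular real multi-soliton solution of the classical KdV equation. For every real $\theta$, $u=\Sigma_{\theta,0}u^0$ is a smooth real solution of (\ref{kdv}) in $\cE$, and $u-u^0$ tends to zero with all derivatives as $|x|+|t|\to\infty$. Thus the amplitudes, velocities and phase shifts of the solitons do not depend on $\theta$.
\end{corollary}
\pf On scalar functions of a single linear combination of $x$ and $t$, the Moyal product is the ordinary one. So the flow fixes each single soliton, and it fixes zero. If $|z_k|\to\infty$, a subsequence of $\alpha_{z_k}u^0$ converges locally to a single soliton or to zero. By theorem~\ref{main}, $\alpha_{z_k}u$ has the same local limit along this subsequence. \eop

\noindent\textbf{Example.} Let $u^0=U(ax+a't)\in\cS_0$, where $U$ is smooth on a torus $\mathbb T^g$ in which the points $ax+a't$ are dense. Regular real finite-gap solutions are of this form. For each $\varphi\in\mathbb T^g$, the function $u^\varphi=U(\varphi+ax+a't)$ is a limit of translates of $u^0$ and so lies in $\cS_0$. By the theorem, $U^{(\theta)}(\varphi)=(\Sigma_{\theta,0}u^\varphi)(0,0)$ is continuous, and $\Sigma_{\theta,0}u^0=U^{(\theta)}(ax+a't)$. Each such finite-gap solution thus deforms, for every $\theta$, into a quasi-periodic solution of (\ref{kdv}) with the same frequencies. No Diophantine condition is needed. \eop

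\section{Conclusions}
\label{s:concl}
Among Hermitian solutions with bounded derivatives, the KdV equation on the Moyal plane is equivalent to the classical KdV equation, and the deformation equation of \cite{DMH00,DMH07} provides the equivalence. In the scalar periodic and square-integrable cases this gives a precise meaning to the integrability of an equation with noncommutative time: its dynamics is conjugate to a classical completely integrable flow.
\vskip.1cm

The data that label a solution $u\in\cS_\theta$ are the Cauchy data of $\Sigma_{0,\theta}u$. We make no claim that $u(\cdot,0)$ itself determines $u$. Nor do we claim that the series in $\theta$ converges, or that our solitons are the sums of the series in \cite{Pani01}. Singular and non-Hermitian solutions are outside the scope of the proof, which relies on positivity.
\vskip.1cm

The deformations in \cite{DMH07} involve all the times of the KP hierarchy. The argument of section~\ref{s:global} uses little more than the polynomial dependence of $A$, $B$ and $\Gamma$ on $\lambda$, so we expect it to extend to the other Moyal parameters of the KdV hierarchy. There the local theory of section~\ref{s:local} would have to be reworked. For the KP equation itself we do not have a substitute for the Weyl matrix, and the corresponding question remains open.

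\end{document}
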